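\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DynFO}{\textsf{\upshape DynFO}}
\newcommand{\FOar}{\ensuremath{\mathsf{FO}(\le,+,\times)}}
\newcommand{\K}{\mathcal K_k}
\newcommand{\sep}{\operatorname{sep}}

\title{Dynamic Canonization of Planar and\\ Bounded-Treewidth Graphs is in DynFO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A canonical labelling numbers the vertices of a graph consecutively, in such a way that the relabelled graph depends only on the isomorphism type. We show that first-order update formulas can maintain a canonical labelling of a planar graph under edge insertions and deletions. This strengthens the theorem of Datta, Khan, Tschirbs, Vortmeier and Zeume that planar isomorphism is in \DynFO, and answers their question on canons. The result holds whenever every $3$-connected component is planar or has bounded treewidth. It therefore also covers graphs of bounded treewidth and $K_{3,3}$-minor-free graphs.
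\end{abstract}

\section{Introduction}

The \emph{graph canonization problem} asks for one representative, the \emph{canon}, of every isomorphism class. A \emph{canonical labelling} assigns to each graph $G$ on $\{0,\dots,n-1\}$ a permutation $\lambda_G$ of its vertices such that $\lambda_G(G)=\lambda_H(H)$ whenever $G$ and $H$ are isomorphic. It decides isomorphism and supplies a witness. No general reduction in the other direction is known. Logarithmic space suffices for canonizing trees \cite{Lindell92}, planar graphs \cite{DLNTW22}, graphs of bounded genus \cite{EK14} and graphs of bounded treewidth \cite{ES17}.

This paper concerns graphs that change one edge at a time. The class \DynFO{} of Patnaik and Immerman \cite{PI97} contains the queries that first-order formulas can keep up to date with the help of auxiliary relations. Etessami placed tree isomorphism in \DynFO{} \cite{Etessami98}. Mehta maintained a canonical description, based on breadth-first search trees, for graphs that stay planar and $3$-connected, using polynomial-time precomputation \cite{Mehta14}. Datta, Khan, Tschirbs, Vortmeier and Zeume \cite{DKTVZ26} proved that isomorphism of arbitrary planar graphs is in \DynFO, together with a witness. They leave open whether a canon can be maintained, and they ask about isomorphism for bounded treewidth.

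A canon poses two further difficulties. A witnessing isomorphism may depend on the history of changes, but a canon may not. Moreover, numbering the vertices requires counting, and a single change can reorder almost all of them. We overcome both difficulties for the class $\K$ of graphs in which every $3$-connected component is planar or has treewidth at most $k$.

\begin{theorem*}[Main theorem]
For every $k$, a canonical labelling can be maintained in \DynFO{} under insertions and deletions of edges, provided that the graph stays in $\K$.
\end{theorem*}

The class $\K$ contains all planar graphs and all graphs of treewidth at most $k$. For $k\ge4$ it contains all $K_{3,3}$-minor-free graphs, whose $3$-connected components are planar or $K_5$ \cite{Hall43}. Comparing two canons recovers the main theorem of \cite{DKTVZ26} and extends it to $\K$. The proof does not use that theorem. The natural final statement would cover every proper minor-closed class, and we do not reach it.

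\subparagraph*{Outline.} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the ideas and their origins. Section~\ref{sec:static} defines the labelling. Section~\ref{sec:changes} describes what survives an edge change. Section~\ref{sec:planar} treats planar $3$-connected components, Section~\ref{sec:contexts} combines the components, and Section~\ref{sec:final} completes the proof.

\section{Preliminaries and Notations}\label{sec:prelim}

We fix $k\ge3$. Constants in $O(\cdot)$ depend only on $k$.

\subparagraph*{Basic graph notions.}
Graphs are finite, simple and undirected. For a vertex set $C$, let $N(C)$ be the set of its neighbours outside $C$. A \emph{connected set} is a non-empty vertex set that induces a connected subgraph. A connected set $C$ is a component of $G-N(C)$, so it is \emph{named} by $N(C)$ and any one of its vertices. A \emph{separation} is a pair $(P,Q)$ of vertex sets that cover the graph, with no edge between $P\setminus Q$ and $Q\setminus P$.

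\subparagraph*{Torsos.}
We call the $3$-connected components torsos. Precisely, a \emph{torso} of $G$ is a $3$-connected graph $M$ on at least four vertices of $G$ with two properties. Every component of $G-V(M)$, called a \emph{hanging component}, has at most two neighbours. Two vertices are adjacent in $M$ if and only if they are adjacent in $G$ or are the neighbours of a hanging component. We use the following standard properties of Tutte's decomposition \cite{Tutte66,Diestel}.

\begin{fact}\label{fact:torso}
\begin{enumerate}[(a)]
\item The vertex sets of the torsos are the maximal sets of at least four vertices no two of which are separated by at most two other vertices. Three vertices lie in at most one torso.
\item $G$ contains a subdivision of each torso. If $G$ contains a subdivision of a $3$-connected graph, then its branch vertices lie in one torso, and shortcutting hanging components gives a subdivision in that torso. Every $3$-connected minor of $G$ is a minor of a torso.
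\item $G$ has a tree decomposition of adhesion at most two whose bags have at most three vertices or are vertex sets of torsos. Adhesion pairs at a torso are edges of that torso.
\item Let $C$ be a connected set with $N(C)=\{x,y\}$. Suppose that some $x$--$y$ path avoids $C$, and that no vertex of $C$ lies on all $x$--$y$ paths through $C$. Then exactly one torso contains $x$, $y$ and a vertex of $C$. It lies in $C\cup\{x,y\}$ and has the edge $xy$.
\end{enumerate}
\end{fact}

By (b), the class $\K$ is minor-closed. It is therefore definable in monadic second-order logic (MSO) by its finitely many excluded minors.

\subparagraph*{Flags.}
A $3$-connected planar graph $M$ has a unique embedding in the sphere, up to reflection \cite{Whitney33}. Its faces are bounded by its induced non-separating cycles \cite{Tutte63}, so they are MSO-definable. A \emph{flag} is a triple $(u,v,w)$ of consecutive vertices on a face, read in either direction. It stands for the vertex $v$, the edge $vw$ and that face. The \emph{flag graph} $\Phi(M)$ joins two flags by an edge of colour $0$, $1$ or $2$ if they differ only in the vertex, the edge or the face, respectively. It is a connected cubic plane graph. The colours appear in opposite cyclic orders at adjacent flags. The faces of $\Phi(M)$ are its two-coloured cycles, and they correspond to the vertices, edges and faces of $M$.

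\subparagraph*{Treewidth and separators.}
In a graph $M$, write $u\sim v$ if no set of at most $k$ other vertices separates $u$ from $v$. Let $M^+$ be the graph whose edges are these pairs. The following facts are standard; see \cite{LPPS17}.

\begin{fact}\label{fact:tw}
\begin{enumerate}[(a)]
\item If $M$ has treewidth at most $k$, then so does $M^+$.
\item In a graph of treewidth at most $k$, every vertex set $S$ admits a separation $(P,Q)$ with $|P\cap Q|\le k+1$ and $|S\setminus P|,|S\setminus Q|\le 2|S|/3$.
\item Among the smallest vertex sets that meet all $L$--$R$ paths, there is a unique one \emph{closest} to $L$: it leaves an inclusion-minimal set of vertices reachable from $L$. The same holds for the separators of two non-adjacent vertices.
\end{enumerate}
\end{fact}

\subparagraph*{Composition.}
Fix a finite vocabulary and a quantifier rank $q$. There are finitely many MSO types of rank $q$. If two graphs are glued along a tuple of named vertices, then the type of the result depends only on the types of the two graphs. This remains true with further constants and unary predicates; see \cite{CE12}.

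\subparagraph*{Dynamic complexity.}
The model is that of \cite{DKTVZ26}. The vertex set is $\{0,\dots,n-1\}$, and initially there are no edges. Auxiliary relations are initialized by \FOar{} formulas. After each edge change they are redefined by \FOar{} formulas that read the old relations and the changed edge. \emph{Definable} always refers to such formulas.

Tuples of vertices encode polynomially bounded numbers and strings of $O(\log n)$ bits, so formulas can guess these. Formulas can compare strings of polynomial length lexicographically. They can also enumerate a definable set of $O(\log n)$ tuples and add $O(\log n)$ polynomially bounded numbers \cite{DLM07,HAB02}.

\section{Proof Overview}\label{sec:overview}

\subparagraph*{(1) A labelling defined by minimization.}
We list a connected set by first listing some of its vertices and then recursing into the remaining components. The permitted choices are invariant under isomorphisms, and the canonical labelling is the outcome with the least code. There can be exponentially many outcomes, but the choices are nested only to bounded depth: at each level, certain sets occur whatever is chosen.

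For planar graphs the recursion follows Tutte's decomposition, as in \cite{DLNTW22}. For bounded treewidth it uses the invariant separators of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh \cite{LPPS17}. Treating clique separators by increasing size, with families of decompositions nested between them, is an idea of Elberfeld and Schweitzer \cite{ES17}. We never need a single invariant tree decomposition.

\subparagraph*{(2) Counting in planar components.}
In a flag graph we maintain lexicographically first shortest paths, following Thierauf and Wagner \cite{TW10} and Mehta \cite{Mehta14}. We also maintain the weighted areas enclosed by such paths. Additivity of signed areas is familiar from planar isolation \cite{TV12}. Here the areas are the weights of subtrees in a dual spanning tree. If heavy children, in the sense of Sleator and Tarjan \cite{ST83}, are visited last, then every preorder number is a sum of $O(\log n)$ known quantities.

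\subparagraph*{(3) Finding the minimum after a change.}
As in \cite{Etessami98,DKTVZ26}, we store information for contexts, that is, subtrees with a hole. We do so in polynomially many graphs, obtained by replacing parts of the input with small gadgets. These graphs generalize the coherent paths of \cite{DKM23,DKTVZ26}. The replacement argument is the one used for protrusions \cite{BFLPST16}.

Above any one changed vertex there are $O(\log n)$ light edges, and between them lie unchanged contexts. For each affected set we guess only its approximate position in its parent. The lengths of the guesses telescope to $O(\log n)$ bits, much as the space does in Lindell's algorithm \cite{Lindell92}. The key point is that, once these guesses are fixed, all affected sets can be optimized independently. This leaves polynomially many candidates for the minimum.

\section{Decompositions and Labellings}\label{sec:static}

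This section is static. It defines the objects that will be maintained.

\subsection{Splitting sets in graphs of bounded treewidth}

Let $M$ have treewidth at most $k$. A connected set $C$ is \emph{tight} if $|N(C)|\le k$ and $N(C)$ is a clique of $M^+$. Its \emph{level} is $|N(C)|$ if it is tight, and $k+1$ otherwise. A vertex of $C$ is \emph{free} if it lies in no tight set $F\subsetneq C$ whose level is at most that of $C$.

\begin{lemma}\label{lem:free}
Every connected set $C$ has a free vertex. Every component of its set of non-free vertices is tight, and its level is at most that of $C$.
\end{lemma}
\begin{proof}
Consider the maximal sets among the tight $F\subsetneq C$ whose level is at most that of $C$. Suppose that two of them, $F$ and $F'$, intersect or are adjacent. Since $F'$ is connected and is not contained in $F$, it meets $N(F)$. The set $N(F')$ has at most $k$ vertices, so it separates no two vertices of $N(F)$. Hence $N(F)\subseteq F'\cup N(F')$, and symmetrically $N(F')\subseteq F\cup N(F)$. It follows that
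\[
N(F\cup F')\subseteq N(F)\cap N(F').
\]
So $F\cup F'$ is tight, and maximality gives $F\cup F'=C$. Then $N(F)$ contains $N(C)$ and also a vertex of $C$. Thus $F$ has a larger level than $C$, a contradiction.

The maximal sets are therefore disjoint and non-adjacent. As proper subsets of the connected set $C$, they cannot cover it.
\end{proof}

Put $\tau=3k+5$ and $b=\tau+k\tau^2$. Let $C$ be a connected set that is not tight, with $S=N(C)$ and $|S|\le b$. Form a graph $H$ on $S$ and the free vertices of $C$. It has the edges of $M$ between these vertices that have a free end. In addition, the neighbourhood of each non-free component is made a clique. By Lemma~\ref{lem:free}, $H$ is a subgraph of $M^+$. Define $\sep(C)$ as the set of all vertices of $C$ in the following separators.
\begin{itemize}
\item If $|S|\le\tau$: for all $x,y\in S$ with $x\not\sim y$, the minimum $x$--$y$ separator closest to $x$ in $H-(S\setminus\{x,y\})$.
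\item If $|S|>\tau$: for all partitions $(L,R)$ of $S$ with $|L|,|R|\ge k+2$, the minimum $L$--$R$ separator closest to $L$ in $H$, provided that it has at most $k+1$ vertices.
\end{itemize}
The next lemma adapts the argument of \cite{LPPS17}.

\begin{lemma}\label{lem:sep}
The set $\sep(C)$ is a non-empty set of $O(1)$ free vertices. Every component of $C\setminus\sep(C)$ has at most $b$ neighbours.
\end{lemma}
\begin{proof}
Let $|S|\le\tau$. If $S$ were a clique of $M^+$, then $|S|\ge k+1$, and contracting $C$ would give a $K_{k+2}$ minor of $M^+$. This contradicts Fact~\ref{fact:tw}(a). So some $x,y\in S$ satisfy $x\not\sim y$.

For any such pair, take a minimal $x$--$y$ separator $Z$ of $M$ with $|Z|\le k$. Suppose that some $v\in Z$ lies in a tight set $F\subseteq C$. There is an $x$--$y$ path that meets $Z$ only in $v$. It visits $N(F)$ before and after $v$, so $Z$ separates two vertices of $N(F)$, which is impossible. Hence $Z\cap C$ consists of free vertices, and the chosen separator has at most $k$ vertices. It is non-empty because $C$ is connected. Thus $|S\cup\sep(C)|\le b$.

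Now let $|S|>\tau$. Apply Fact~\ref{fact:tw}(b) to $H$. Since $|S|/3\ge k+2$, we can partition $S$ into $L\subseteq P$ and $R\subseteq Q$ with $|L|,|R|\ge k+2$. So at least one separator is chosen. It misses a vertex of $L$ and a vertex of $R$, and therefore meets $C$.

Remove the chosen separators one after another from the set of free vertices, which is connected in $H$ and has at most $|S|$ neighbours. We show that no step increases the number of neighbours. Let $U$ be a current component, and let $Z=P\cap Q$ be a minimum $L$--$R$ separator, with $L\subseteq P$ and $R\subseteq Q$. Let $U'$ be a component of $U\setminus Z$, say with $U'\subseteq P\setminus Q$. Then
\[
N_H(U')\subseteq (N_H(U)\cap P)\cup(Z\cap U).
\]
By Menger's theorem there are $|Z|$ disjoint paths from $Z$ to $R$ that lie in $Q\setminus P$ after their first vertex. Those starting in $U$ must leave $U$. Hence $|Z\cap U|\le|N_H(U)\setminus P|$, and so $|N_H(U')|\le|N_H(U)|$.

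Finally, a component of $C\setminus\sep(C)$ in $M$ is either a non-free component, or has the same neighbours as the set of its free vertices has in $H$.
\end{proof}

\subsection{Pieces, moves and exits}

Let $G\in\K$.

\begin{definition}[Pieces]\label{def:piece}
A connected set $C$ is a \emph{piece} if it has one of the following forms. In each case we define its \emph{level} $\ell(C)$, its \emph{region} $X(C)\subseteq C$ and its possible \emph{cores}.
\begin{enumerate}[(i)]
\item $N(C)=\emptyset$. The level is $0$, the region is $C$, and the cores are its singletons.
\item $N(C)=\{s\}$. The level is $1$. The region is $B\setminus\{s\}$, where $B$ is the block of $G[C\cup\{s\}]$ that contains $s$. The cores are the sets $\{v\}$ with $v\in C$ adjacent to $s$.
\item $N(C)=\{x,y\}$, and some $x$--$y$ path avoids $C$. The level is $2$. If some vertices of $C$ lie on all $x$--$y$ paths through $C$, then the first and the last of them form the region, which is the only core. Otherwise $C$ is \emph{rigid}, and its region is $V(M)\setminus\{x,y\}$ for the torso $M$ of Fact~\ref{fact:torso}(d). If $M$ is planar, the region is the only core. If not, the cores are the singletons of the region.
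\item $3\le|N(C)|\le b$, and $N(C)$ lies in a non-planar torso $M$. Then $M$ has treewidth at most $k$, and $C_M=C\cap V(M)$ is a connected set of $M$ with neighbourhood $N(C)$. The level of $C$ is that of $C_M$. If $C_M$ is tight, the region is its set of free vertices, and the cores are the singletons of the region. Otherwise $\sep(C_M)$ is the region and the only core.
\end{enumerate}
\end{definition}

In Section~\ref{sec:planar} we fix, for each planar torso $M$ and each flag $r$, a linear order $<_r$ on the vertices and edges of $M$. It depends only on $(M,r)$ and is preserved by isomorphisms.

A \emph{move} at $C$ consists of a core $Y$, a linear order on $Y$, and a linear order on the neighbourhoods of the components of $C\setminus Y$. If $C$ is rigid with a planar torso, both orders must be induced by one order $<_r$. In all other cases $|Y|=O(1)$, and all orders are allowed. A \emph{run} from $C$ makes a move at $C$ and continues recursively in every component of $C\setminus Y$. The \emph{exits} of $C$ are the components of $C\setminus X(C)$.

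\begin{lemma}\label{lem:forced}
\begin{enumerate}[(a)]
\item For every core $Y$ of a piece $C$, all components of $C\setminus Y$ are pieces.
\item In every run from $C$, the maximal pieces other than $C$ of level at most $\ell(C)$ are exactly the exits of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In cases (i) and (ii), each component has the neighbourhood $\{v\}$ or $\{s,v\}$, and $sv$ is an edge. In the non-rigid case of (iii), let $c,c'$ be the first and last vertex, possibly equal. Every neighbourhood lies in $\{x,c\}$, $\{c,c'\}$ or $\{c',y\}$. A path through $C$ and a path avoiding $C$ form a cycle, which supplies the paths required in (iii).

In the remaining cases, a component that avoids $M$ is a hanging component. It is a piece because $M$ is $3$-connected. A component that meets $M$ misses three vertices of $M$, so it has at least three neighbours. It has at most $b$ neighbours, by Lemma~\ref{lem:sep} or because a single vertex was removed.

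(b) In each case the exits have level at most $\ell(C)$; for tight $C_M$ this is Lemma~\ref{lem:free}. This settles the cases in which the region is the only core. For the others, it suffices to show that every piece $F\ne C$ of the run that meets $X(C)$ has a larger level than $C$ and has all its cores in $X(C)$. We use induction along the run.

Case (i) is immediate. In case (ii), $N(F)\subseteq B$, and $F$ meets $B$ but misses two of its vertices. So $|N(F)|\ge2$. A core of $F$ lies on a path between two vertices of $B$, or in a torso with two vertices of $B$, and hence in $B$. If $C$ is rigid, then $F$ is of form (iv) in the same torso.

Finally, let $C_M$ be tight. The set $F_M$ contains a free vertex of $C_M$, so its level is larger. All earlier cores consist of free vertices. Thus a non-free component of $C_M$ that meets $F_M$ lies properly inside $F_M$. Its vertices are then not free in $F_M$ either, so they lie in no core of $F$.
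\end{proof}

The \emph{exit tree} $T(C)$ consists of $C$, its exits, their exits, and so on. Its members occur in every run from $C$, and levels do not increase along its branches.

For a connected set $C$, let $G\langle C\rangle$ consist of $C\cup N(C)$, the edges with an end in $C$, and $k+1$ new vertices with neighbourhood $N(C)$.

\begin{lemma}\label{lem:siblings}
Let $C$ be a piece and $S=N(C)$. Suppose that $k+1$ further components of $G-S$ have neighbourhood $S$. Then $G\langle C\rangle\in\K$, and $C$ is a piece of $G\langle C\rangle$ with the same runs as in $G$.
\end{lemma}
\begin{proof}
The graph $G\langle C\rangle$ is a minor of $G$. In both graphs, any two vertices of $S$ are joined by $k+1$ internally disjoint paths with interior outside $C\cup S$. If $|S|\le2$, the two graphs therefore have the same pieces inside $C$, with the same cores and torsos.

If $|S|\ge3$, the only further difference is that the torso $M$ is replaced by $M\langle C_M\rangle$. This graph is $3$-connected, and it is non-planar as it contains $K_{3,3}$. In both torsos, after any $k$ vertices are deleted, the remaining vertices of $S$ are still connected outside $C_M$. So $\sim$ agrees on $C_M\cup S$. The cores in case (iv) depend only on this relation and on the edges at $C_M$.
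\end{proof}

\subsection{Labellings and their codes}

A \emph{context} $(C,E)$ consists of a piece $C$ and a \emph{hole} $E$, which is empty or belongs to $T(C)\setminus\{C\}$. Fix a context, and let $F'\subsetneq F$ be pieces. If $\emptyset\neq E\subsetneq F$, we call $F'$ \emph{heavy} in $F$ when it contains $E$. Otherwise we call it heavy when $|F'|>|F|/2$.

A \emph{labelling} of a piece $F$ is a list of its vertices, obtained as follows. Choose a move, and list its core $Y$ in the given order. Then list the non-heavy components of $F\setminus Y$. Components with the same neighbourhood form a \emph{group}. The groups appear in the order given by the move, and the order within a group is arbitrary. The heavy component, if there is one, comes last. Each component is labelled recursively. A labelling also records the intervals occupied by the pieces of its run.

Given a linear order $\pi$ on $N(F)$, put $N(F)$ in front of the list. The \emph{code} of the labelling has one \emph{row} for each $v\in F$, in the listed order. A row consists of a \emph{tag}, followed by the bits that say which earlier vertices are adjacent to $v$. If $v$ is the first vertex of a piece $F'$ of the run, the tag is $|F'|$ followed by the sorted positions of $N(F')$. Otherwise the tag is empty. Tags, rows and codes are compared lexicographically.

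All neighbours of a piece of the run precede that piece. This has the following consequence.
\begin{quote}
$(\ast)$ Relabelling a piece $F'$ of the run changes only the rows of $F'$. The two resulting codes compare as the codes of the two labellings of $F'$ do, for the order induced on $N(F')$.
\end{quote}

\begin{definition}[Canonical labelling]\label{def:canon}
Give each component of $G$ a labelling of least code, with empty hole. Concatenate these labellings in order of their codes.
\end{definition}

The set of moves is invariant under isomorphisms, and a code determines the relabelled component. So the relabelled graph depends only on the isomorphism type of $G$, however ties are broken.

A \emph{template} is obtained from a labelling by forgetting the inner labellings of some disjoint pieces of its run, the \emph{open} pieces. Its \emph{blank code} is the code in which the rows of every open piece are blanked out, except for the first tag. It does not depend on the forgotten labellings.

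A \emph{task} $(C,E,\pi,\rho)$ is a context with linear orders $\pi$ on $N(C)$ and $\rho$ on $N(E)$. Consider the templates of $C$ that have only $E$ open (nothing, if $E=\emptyset$) and induce $\rho$. A \emph{solution} is one of them with least blank code.

\section{Effects of Changes on Decompositions}\label{sec:changes}

A change can create a long context that did not occur in the decomposition of the old graph. We prepare for this by storing data for many related graphs. Let $z=2b+1$, and let $\gamma\ge k+1$ be a constant that is fixed below.

\begin{definition}[Instances]
An \emph{instance} of $G$ is a graph obtained as follows. Choose a set $Z$ of at most $z$ vertices and a family $\mathcal N$ of subsets of $Z$. Keep the components of $G-Z$ whose neighbourhood belongs to $\mathcal N$ and discard the others, reversing this decision for at most $z+2$ components. Retain $Z$, the kept components, and all edges with an end in a kept component. Finally, add at most $\gamma$ \emph{spare} vertices from a fixed pool, and put an arbitrary graph on $Z$ and the spare vertices.
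\end{definition}

An instance is described by $O(1)$ vertices. Both $G$ and the graphs $G\langle C\rangle$ with $|N(C)|\le b$ are instances.

\begin{lemma}\label{lem:conn}
For all instances $G'$ and all vertex sets $S$ of bounded size, the following can be maintained in \DynFO: the components of $G'-S$, their sizes, and the total size of the components with a given neighbourhood.
\end{lemma}
\begin{proof}
For every set $Z_0$ of bounded size, maintain a spanning forest of $G-Z_0$ with its paths \cite{PI97}. Store the size of the subtree of $v$ for the root $u$, for all $u$ and $v$. After a link or a cut, each such size is a signed sum of $O(1)$ old ones. This gives the sizes of the components. The totals for each neighbourhood are easy to update, because a change affects at most two components.

For an instance $G'$, use $Z_0=Z\cup(S\cap V(G))$. Of the components of $G-Z_0$ with a given neighbourhood, $G'$ contains all or none, up to $z+2$ exceptions. The components of $G'-S$ arise by joining these components along the $O(1)$ remaining vertices of $Z$ and spare vertices. Each required number is thus a signed sum of $O(1)$ known numbers.
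\end{proof}

Vertices of a torso separate two others in the torso exactly if they do so in the graph. Hence, in instances from $\K$, Lemma~\ref{lem:conn} makes the torsos definable. It also makes pieces, levels, regions and cores definable, once we know which torsos are planar.

All these notions are MSO-definable as well, as are flags, their adjacencies, and membership in $\K$. Choose $q$ larger than the quantifier ranks of these finitely many formulas, with room for naming pieces and their neighbours. Then choose $\gamma$ so that every rank-$q$ type of graphs with at most $z$ named vertices and two unary predicates has a representative with at most $\gamma$ vertices.

From now on, $G$ is the graph before a change. Its instances are called \emph{old}. We consider an instance $G'\in\K$ of the changed graph. Let $D$ consist of the set $Z$ of $G'$, its spare vertices, and the ends of the changed edge. Then $|D|=O(1)$. A set of vertices of $G'$ is \emph{clean} if it avoids $D$. A clean vertex has the same neighbours in $G'$ and in $G$.

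\begin{lemma}[Replacement]\label{lem:replace}
Let $C$ be a connected set of $G'$, and let $E\subsetneq C$ be empty or connected. Suppose that $|N(C)|,|N(E)|\le b$ and that $C\setminus E$ is clean. Then there is an old instance $G''\in\K$ with sets $E''\subseteq C''$ such that
\[
C''\setminus E''=C\setminus E,\qquad N(C'')=N(C),\qquad N(E'')=N(E),
\]
and $(G',C,E)$ and $(G'',C'',E'')$ satisfy the same MSO formulas of rank $q$ with parameters from $(C\setminus E)\cup N(C)$.
\end{lemma}
\begin{proof}
Let $Z'$ consist of $N(C)$, $N(E)$ and, if $E\ne\emptyset$, one vertex $e\in E$. Let $I=C\setminus(E\cup N(E))$. Take $G'-I$ with the named vertices $Z'$ and predicates for $C$ and $E$, and replace it by a representative of its type with at most $\gamma$ vertices. By composition, the resulting graph $G''$ has the stated logical properties and lies in $\K$.

It remains to see that $G''$ is an old instance. Put $Z''=Z'\cap V(G)$. Since $I$ is clean, it is a union of components of $G-Z''$. If $E=\emptyset$, it is a single component, which we keep as an exception.

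Otherwise, let $\mathcal N$ consist of the neighbourhoods of the components in $I$. None of them contains $e$. As $C$ is connected, each contains a vertex of $N(E)\cap C$, and that vertex is clean. Let $K$ be a component of $G-Z''$ that avoids $D$ and has its neighbourhood in $\mathcal N$. It is adjacent to a clean vertex of $C$, so it is a component of $G'-Z'$ inside $C$. It is not adjacent to $e$, so it does not lie in $E$. Hence $K\subseteq I$. We therefore need at most $|D\cap V(G)|\le z+2$ exceptions.
\end{proof}

We do not need to recognize which instances lie in $\K$. Objects guessed from old instances will be checked before they are used.

\section{Maintaining Orders for Planar Triconnected Components}\label{sec:planar}

Let $M$ be a planar torso of an instance. Each face of $\Phi(M)$ gets a \emph{weight} with three coordinates. The first is $1$. The second is $1$ if the face stands for a vertex of $M$, and $0$ otherwise. The third is the total size of the hanging components whose neighbourhood is the vertex or edge for which the face stands; it is $0$ for the remaining faces. These weights are definable by Lemma~\ref{lem:conn}.

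\begin{proposition}\label{prop:planar}
There are linear orders $<_r$ on the faces of $\Phi(M)$, depending only on $(M,r)$ and preserved by isomorphisms, for which the following can be maintained in \DynFO{} for all instances in $\K$: which torsos are planar, the orders $<_r$, and the total weight of every initial segment of $<_r$.
\end{proposition}

We first describe the stored data and update it under local operations. We then show that constantly many such operations suffice for every change.

\subsection{Paths and areas}

A \emph{map} is a simple graph whose edges are properly coloured with $0,1,2$, in which each component is embedded in its own oriented sphere and each face $f$ has a polynomially bounded weight $\mu(f)$. Let $P(x,y)$ be the shortest $x$--$y$ path with the lexicographically least colour sequence. Subpaths of such paths are again of this form. A \emph{basic walk} is a path $P(x,y)$, or a contiguous part of a face boundary, possibly all of it.

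A \emph{circulation} $c$ in a component is an integer combination of directed edges with zero net flow at every vertex. It has a \emph{winding function} $w_c$ on the faces, unique up to an additive constant: $c(e)$ is the value on the left of $e$ minus the value on its right. The \emph{area} of $c$ relative to a face $f_0$ is
\[
A_c(f_0)=\sum_f\mu(f)\,\bigl(w_c(f)-w_c(f_0)\bigr),
\]
where $f$ ranges over the faces of the component. For a basic walk $Q$ from $x$ to $y$ and a vertex $r$ of its component, put $c(r,Q)=P(r,x)+Q-P(r,y)$.

The \emph{table} of a map contains the map, the sequence of edges of every basic walk, and all numbers $w_c(f)-w_c(f_0)$ and $A_c(f_0)$ for $c=c(r,Q)$. It has polynomial size.

If a circulation is a signed sum of $O(1)$ basic walks $Q_i$, then it is the same signed sum of the $c(r,Q_i)$. So its winding function and areas are definable. In particular, the boundary of a face $f$ gives the total weight of all other faces. With this total, an area relative to one face can be converted into the area relative to any other.

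\begin{lemma}\label{lem:operations}
The table can be updated by first-order formulas under the following operations: forming a disjoint union; reflecting or discarding a component; adding an isolated vertex; changing a weight; deleting an edge whose faces have weight zero; and inserting an edge between corners of faces of weight zero, where the corners lie on the same face or in different components.
\end{lemma}
\begin{proof}
Changing the weight of $f$ by $\delta$ adds $\delta(w_c(f)-w_c(f_0))$ to an area. Only the edge operations need a further argument. Let $st$ be the changed edge.

\emph{Basic walks.} We show that every new basic walk is a concatenation of $O(1)$ old ones and copies of $st$. This is clear for face boundaries. After an insertion, $P(x,y)$ is an old path, or two old paths joined by $st$.

After a deletion, let $P$ be the new path $P(x,y)$, and let $d$ be the old distance. Let $u$ be the last vertex of $P$ such that no old shortest $x$--$u$ path uses $st$. The part of $P$ up to $u$ is the old $P(x,u)$. If $u\ne y$, let $v$ be the successor of $u$. Some old shortest $x$--$v$ path uses the edge, say from $s$ to $t$. An old shortest $v$--$y$ path cannot use it from $s$ to $t$, because $d(v,t)<d(v,s)$. Nor can it use it from $t$ to $s$. Otherwise, the parts from $x$ to $s$ and from $s$ to $y$ would form a walk that avoids $st$ and is shorter than $d(x,v)+d(v,y)\le|P|$. So the rest of $P$ is the old $P(v,y)$.

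The new distance is the least length of a valid concatenation. Then $P(x,y)$ is recognized as the one that always follows the least colour that decreases the distance to $y$.

\emph{Winding functions and areas.} Let $c$ be a new circulation $c(r,Q)$. After a deletion, $c$ is an old circulation of the kind treated above. Its old winding function has equal values on the two sides of $st$, and we normalize it to vanish there. If $st$ was a bridge, the function then vanishes on all faces of the part that does not contain $c$. So it gives the new winding function and area.

After the insertion of a bridge, $c$ vanishes on the bridge and is the sum of two old circulations. We normalize both at the merged face and add. After an insertion into a face, let $f$ be one of the two new faces. Subtracting a bounded multiple of the boundary of $f$ turns $c$ into a signed sum of $O(1)$ old basic walks. The winding function of that boundary is the indicator function of $f$, and $f$ has weight zero.
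\end{proof}

\subsection{Assembling new torsos from old ones}

\begin{lemma}\label{lem:assemble}
Let $M$ be a planar torso of $G'$. The weighted map $\Phi(M)$ can be obtained by $O(1)$ operations of Lemma~\ref{lem:operations} from $O(1)$ weighted flag graphs of planar torsos of old instances in $\K$. The retained flags keep their names.
\end{lemma}
\begin{proof}
Let $D_1$ consist of $D\cap V(M)$ and the neighbours of the hanging components that meet $D$. Then $|D_1|=O(1)$. Let $M'$ be $M$ without the edges inside $D_1$. Every edge of $M'$ is an edge of $G$ or is realized by a clean hanging component. So $G$ contains a subdivision of $M'$, apart from isolated vertices.

\emph{Step 1: cutting $M$ into parts.}
Apply Fact~\ref{fact:torso}(c) to $M'$, and refine each torso of treewidth at most $k$ by a tree decomposition of that width. Every bag is now \emph{small}, with at most $k+1$ vertices, or \emph{large}, namely the vertex set of a torso of $M'$ of treewidth greater than $k$. Root the tree. For each vertex of $D_1$ mark one bag containing it, and close the marked nodes under lowest common ancestors. There are $O(1)$ marked nodes, and each component of unmarked nodes is adjacent to at most two of them.

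Let $B$ consist of $D_1$, the marked small bags, and, for each marked large bag $V(L)$, the neighbours in $M'$ of the components of $M'-V(L)$. Each such component contains a vertex of $D_1$, because $M$ is $3$-connected. Hence $|B|=O(1)$.

Deleting $O(1)$ vertices from a $3$-connected planar graph leaves $O(1)$ components, as no three vertices are adjacent to the same three components. Let $K$ be a component of $M-B$, and let $J$ be the plane graph formed by the edges of $M$ with an end in $K$. There are two cases.

\emph{Step 2a: $K$ avoids all marked bags.}
Then $K$ lies in the bags of one component of unmarked nodes. Its neighbours also occur in marked bags, so they lie in at most two adhesion sets. Thus $|N_M(K)|\le2k+2\le b$. Together with its adjacent hanging components, $K$ forms a clean connected set of $G'$. Apply Lemma~\ref{lem:replace} to this set, with $E=\emptyset$. We get a planar torso $M_K$ of an old instance whose edges at $K$ are those of $J$. Its flags with both edges in $J$, and their adjacencies, are the same as in $M$. So are the weights of the vertices of $K$ and of the edges of $J$.

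\emph{Step 2b: $K$ meets a marked large bag $V(L)$.}
Then $K\subseteq V(L)$, and the edges of $L$ at $K$ are those of $J$. As $G$ contains a subdivision of $L$, the set $V(L)$ lies in a torso $M_K$ of $G$. This torso has treewidth greater than $k$, so it is planar.

The hanging components of $M$ adjacent to $K$ are clean and have at most two neighbours, all in $V(L)$. They are therefore hanging components of $M_K$ too. Hence the edges at $K$, their weights, and the weights of the vertices of $K$ agree in $M$ and $M_K$. Both torsos contain a subdivision of $L$ in which no edge of $J$ is subdivided. By the uniqueness of the embedding of $L$, they embed $J$ in the same way, up to reflection.

\emph{Step 3: comparing flags.}
All but $O(1)$ corners of $J$ are corners of $M$. Indeed, the rest of $M$ consists of $O(1)$ edges inside $N_M(K)$ and $O(1)$ components of $M-V(J)$. Each of them lies in one face of $J$. A face of $J$ has at most one corner at a vertex $v\in N_M(K)$, because $J-v$ is connected. In Step~2b the same argument applies to $M_K$.

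Let $U_K$ be the set of flags at those corners of $J$ that are corners of both $M$ and $M_K$. In either case, $U_K$ induces the same coloured graph in $\Phi(M)$ and $\Phi(M_K)$. It contains all but $O(1)$ of the flags $(u,v,w)$ of $M$ with $vw\in E(J)$. So the sets $U_K$ are disjoint and cover all but $O(1)$ flags of $M$. Every neighbour of a flag in $U_K$ has its edge in $J$. Hence only $O(1)$ edges leave $U_K$ in $\Phi(M)$. As both flag graphs are cubic, the same holds in $\Phi(M_K)$.

\emph{Step 4: the operations.}
For each $K$, take a copy of $\Phi(M_K)$. Set the weights next to the edges leaving $U_K$ to zero, delete these edges, and discard the $O(1)$ components outside $U_K$. The cyclic order of the colours alternates along edges. So each remaining component is embedded as in $\Phi(M)$, possibly after a reflection. Form the disjoint union, add the missing flags, and insert the missing edges at their corners in $\Phi(M)$. These insertions are permitted because $\Phi(M)$ is plane. Only $O(1)$ faces now have a wrong weight, and we correct them.
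\end{proof}

\subsection{From areas to orders}

\begin{proof}[Proof (of Proposition~\ref{prop:planar})]
We store the table of $\Phi(M)$ for each planar torso. After a change, a formula guesses old tables and operations as in Lemma~\ref{lem:assemble}, and applies Lemma~\ref{lem:operations}. The result is always the correct table of some map.

The formula checks that this map is the flag graph of an embedding of $M$ and has the right weights. Specifically, the map must be connected and cubic, with two-coloured faces. Its vertices must have distinct names $(u,v,w)$, exactly two for each directed edge $vw$ of $M$ and no others. The neighbours of $(u,v,w)$ in colours $0,1,2$ must have the forms $(\cdot,w,v)$, $(w,v,u)$ and $(\cdot,v,w)$. Names with the same middle vertex must form one face. All of this is definable from the table, and by Whitney's theorem such a map is $\Phi(M)$. So a guess succeeds exactly if $M$ is planar. We store the result of the least successful guess.

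To define $<_r$, orient the sphere so that the colours $0,1,2$ appear clockwise at $r$. The paths $P(r,x)$ form a spanning tree of $\Phi(M)$. The other edges form a spanning tree $T^*$ of the dual graph, which we root at the face $f_0$ with colours $1,2$ at $r$. Order the children of each face along its boundary, starting at its parent edge, or at $r$ in the case of $f_0$. If the subtree of a child contains more than half of the faces in its parent's subtree, call this child heavy and move it to the end. Let $<_r$ be the preorder of $T^*$. This construction is invariant under isomorphisms.

For a non-tree edge $xy$, the circulation $c(r,xy)$ is its fundamental cycle. Normalized at $f_0$, its winding function is, up to sign, the indicator function of the subtree of $T^*$ below $xy$. So the ancestor relation of $T^*$ and the subtree weights $W(f)$ are definable. Next, let $Q$ be a part of the boundary of a face that avoids its parent edge. Then $c(r,Q)$ is the sum of the fundamental cycles of the non-tree edges of $Q$, and their winding functions have the same sign. Its area gives the total weight of the subtrees of the children along $Q$.

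Finally, follow the path from $f_0$ to a face $f$. A maximal stretch of heavy edges from $g$ to $g'$ contributes $W(g)-W(g')$ to the weight before $f$. Any other edge from $g$ to $g'$ contributes $\mu(g)$ plus the subtree weights of the earlier non-heavy siblings of $g'$. There are $O(\log n)$ contributions, so their sum is definable.
\end{proof}

\section{Maintaining Optimal Labellings for Contexts}\label{sec:contexts}

By Lemma~\ref{lem:conn} and Proposition~\ref{prop:planar}, all moves in $G'$ are definable.

\begin{proposition}\label{prop:tasks}
For all instances in $\K$, the exit trees and a solution of every solvable task can be maintained in \DynFO.
\end{proposition}

We use one more auxiliary structure. For every $S\subseteq V(G)$ with $|S|\le b$ and every linear order $\pi$ on $S$, we keep a \emph{sorted list} of the components $K$ of $G-S$ with $N(K)=S$. With $K$ we store a labelling, which is the solution for $K$ and $\pi$, with empty hole, in the instance $G\langle K\rangle$. The list is sorted by the codes of these labellings, with ties broken by least vertices. For each member we store the total size of its predecessors. If $G\langle K\rangle\notin\K$, or if $K$ is not a piece of it, an arbitrary key replaces the code. Keys and labellings are replaced only when the changed edge has an end in $K$.

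\subsection{Clean contexts}

\begin{lemma}\label{lem:clean}
The exit trees of $G'$ are definable. So is a solution of every solvable task $(C,E,\pi,\rho)$ of $G'$ for which $C\setminus E$ is clean.
\end{lemma}
\begin{proof}
Let $(C,E)$ be a context with $C\setminus E$ clean, and take $G''$ from Lemma~\ref{lem:replace}. Let a piece inside $C\setminus E$ correspond to itself. Let a piece $F$ with $E\subseteq F\subseteq C$ correspond to $(F\setminus E)\cup E''$. Regions are MSO-definable, so the path from $C$ to $E$ in $T(C)$ corresponds to the path from $C''$ to $E''$ in $T(C'')$. Apart from the holes, corresponding pieces have the same names, if we name them by vertices outside the hole.

Now let $F_0,\dots,F_m$ be any downward path in an exit tree of $G'$. At most $|D|$ of the sets $F_i\setminus F_{i+1}$ meet $D$. So the path consists of $O(1)$ single pieces and $O(1)$ stretches whose names occur on old paths. A formula guesses these and reads the names in $G'$. It checks that the resulting set of pieces contains $F_m$, and that each member other than $F_0$ is an exit of a member. Exits are proper subsets, so this check is sound.

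We return to $(C,E)$. By Lemma~\ref{lem:forced}(b), in every run the pieces not contained in $E$ have their cores in $C\setminus E$. The same holds in $G''$. By induction along a run, corresponding pieces have the same cores. They also have the same moves, since the planar torsos involved are the same graphs. Heaviness depends only on containing the hole and on the sizes of pieces inside $C\setminus E$. So the templates of the two contexts correspond.

Their blank codes differ only in the sizes of the pieces that contain the hole. Such a piece extends to the end of the list, so it is larger than any piece that starts at the same position and avoids the hole. The correspondence therefore preserves the order of blank codes, and some old stored solution solves the new task.

Being a template in $G'$ is a definable property: every recorded interval other than the hole must be a piece, arranged according to a move. Among the stored objects that pass this test and induce $\rho$, the formula selects one of least blank code.
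\end{proof}

\subsection{Optimizing nested pieces independently}

Fix a context $(C,E)$ of $G'$. If $E\ne\emptyset$, add one vertex of $E$ to $D$. A set is \emph{dirty} if it meets the enlarged set $D$. All labellings below refer to the hole $E$.

A \emph{unit} consists of a piece $F$, its \emph{top}, and some disjoint dirty pieces inside $F$, its open pieces. These must occur in every run from $F$. We also allow a unit to prescribe the first move, in which case only runs with that move are considered.

For an order on $N(F)$, a family of templates of the unit is \emph{sufficient} if, for every labelling $\lambda$ of $F$, it has a member with two properties. The member induces the same orders as $\lambda$ on the neighbourhoods of the open pieces. When its open pieces are filled as in $\lambda$, its code is at most that of $\lambda$. A unit is \emph{solved} if a sufficient family, indexed by $O(1)$ vertices, is definable for each order on $N(F)$.

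The \emph{signature} of an open piece $F'$ in a template consists of the order induced on $N(F')$ and the number $\lfloor p/|F'|\rfloor$, where $p$ is the number of vertices of $F$ listed before $F'$.

\begin{lemma}\label{lem:blank}
Consider two templates of a unit, for the same order on $N(F)$, in which each open piece has the same signature. Fill each open piece in the same way in both. Then the codes compare as the blank codes do.
\end{lemma}
\begin{proof}
Suppose that an open piece $F'$ starts at position $p$ in one template, and that the other template has the same tag at $p$. Then the other template has a piece of size $|F'|$ that starts at $p$. By the signatures, its interval overlaps the interval of $F'$ in that template. Pieces of a run are nested or disjoint, so this piece is $F'$. The tags give the same positions for $N(F')$, and the signatures give the same order on $N(F')$. Hence all rows of $F'$ agree in the two filled codes.

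So the blank codes and the filled codes first differ at the same place, if at all. This place is the first tag of an open piece or a row outside the open pieces, and neither is blanked out.
\end{proof}

A \emph{tree of units} is a rooted tree in which the top of each child is an open piece of its parent, with different children using different open pieces. Its \emph{composite} is the unit that has the top of the root, and in which the unused open pieces remain open.

\begin{lemma}\label{lem:compose}
The composite of a definable tree of $O(\log n)$ uniformly solved units is solved.
\end{lemma}
\begin{proof}
Guess a signature for each open piece $F'$ of each unit. If the top is $F$, this takes $O(1)+\log(|F|/|F'|)$ bits. Along the units that contain a fixed vertex of $D$, the logarithms add up to at most $\log n$. Every open piece contains a vertex of $D$, so the whole guess has $O(\log n)$ bits. Its fields can be located by adding $O(\log n)$ numbers.

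The guess fixes an order on the neighbourhood of every top below the root. For each unit independently, select from its family a template of least blank code among those with the guessed signatures. Discard the guess if there is none. Otherwise, nest the selected templates. The position of a vertex is a sum of $O(\log n)$ offsets, so the resulting template is definable.

To see that these templates form a sufficient family, start with any labelling $\lambda$. Replace its arrangement of one unit after another by a suitable member of that unit's family. This preserves the orders on the neighbourhoods of all open pieces, and by $(\ast)$ it does not increase the code. Take as the guess the signatures of the labelling obtained. Now replace each of its templates by the one selected for this guess. Signatures refer to positions within a unit, so they stay the same. By Lemma~\ref{lem:blank} and $(\ast)$, the code again does not increase.
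\end{proof}

\begin{lemma}\label{lem:move}
Fix a move with core $Y$ at a piece $F\not\subseteq E$ of a run from $C$. The unit with this move, whose open pieces are the dirty components of $F\setminus Y$, is solved.
\end{lemma}
\begin{proof}
By $(\ast)$, we may give every component that is not dirty a labelling of least code. These labellings are definable by Lemma~\ref{lem:clean}. If two consecutive members of a group are not in the order of their codes, swapping them decreases the code. If their codes are equal, swapping them changes nothing. It is therefore sufficient to sort the non-dirty members of each group, and to insert the $O(1)$ open pieces into their groups in all possible ways. The heavy component stays last.

The positions of the core and of the groups are definable. For a bounded core, this follows from Lemma~\ref{lem:conn}. For a planar torso, it follows from Proposition~\ref{prop:planar}: with $N(F)=\{x,y\}$, we subtract the contributions of $x$, $y$, $xy$ and the heavy component.

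It remains to find the positions within a group, say with neighbourhood $S$. If the group has at most a suitable constant number of members, we sort it directly. Otherwise we use the old sorted list for $S$ and its induced order. The non-dirty members of the group occur in this list, and by Lemma~\ref{lem:siblings} their stored labellings have least codes in $G'$.

The list has only $O(1)$ other members. Indeed, $O(1)$ members meet $D$. Of the rest, the instance $G'$ keeps all but $O(1)$, since it keeps more than $z+2$ of them. The kept ones lie in $F$, because $S$ meets $Y$. They belong to the group unless they are heavy or meet $Y$. Only $O(1)$ of them meet $Y$: either $Y$ is bounded, or $|S|\le2$ and $Y$ lies in a torso. So we obtain the positions by subtracting $O(1)$ sizes from the stored ones.
\end{proof}

\subsection{The update}

\begin{proof}[Proof (of Proposition~\ref{prop:tasks})]
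The exit trees are updated by Lemma~\ref{lem:clean}. Consider a task with context $(C,E)$. By the same lemma, we may assume that $C$ is dirty.

Let $F\not\subseteq E$ be a dirty piece in a run from $C$, such that $E$ is disjoint from $F$ or lies in an exit of $F$. The \emph{exit unit} of $F$ has the dirty exits of $F$ as its open pieces. It is a unit by Lemma~\ref{lem:forced}(b). We show by downward induction on $\ell(F)$ that it is solved. There are $k+2$ levels, so the induction produces fixed first-order formulas.

\emph{Building a tree of units.}
Call a dirty piece \emph{plain} if all its vertices from $D$ lie in one exit, and this exit is heavy in it. Fix a move at $F$, and start with the unit of Lemma~\ref{lem:move}. For every open piece $F'$ of level greater than $\ell(F)$, attach a unit with top $F'$ as follows, and repeat.
\begin{itemize}
\item If $F'$ is not plain, attach its exit unit. It is solved by induction. The condition on $E$ holds: if $F'$ meets $E$, it contains the exit of $F$ that contains $E$, and this exit lies in an exit of $F'$ by Lemma~\ref{lem:forced}(b).
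\item If $F'$ is plain, follow heavy exits down to the first piece $F''$ that is not plain or has level at most $\ell(F)$. Attach the unit with top $F'$ and the single open piece $F''$.
\end{itemize}

In the second case, $(F',F'')$ is a context and $F'\setminus F''$ avoids $D$. In every piece of a run from $F'$ that properly contains $F''$, the component containing $F''$ is heavy, because it contains the next heavy exit on the way to $F''$. The pieces disjoint from $F''$ are also disjoint from $E$. So the templates of this unit are exactly those of the context $(F',F'')$. They all place $F''$ last. By Lemma~\ref{lem:blank}, the $O(1)$ solutions for the possible orders on $N(F'')$ form a sufficient family. They are definable by Lemma~\ref{lem:clean}.

\emph{Size of the tree.}
The tree of units is definable from the exit trees. Follow the units that contain a fixed vertex of $D$. At a top that is not plain, either the number of vertices from $D$ decreases, or we pass to an exit that is not heavy. The first happens $O(1)$ times. The second leaves the hole behind, which happens at most once, or at least halves the size. No two consecutive attached units have plain tops. Hence there are $O(\log n)$ units.

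By Lemma~\ref{lem:forced}(b), the pieces that remain open are the dirty exits of $F$, whichever move was fixed. Apply Lemma~\ref{lem:compose}, and take the union of the resulting families over the polynomially many moves. This solves the exit unit of $F$.

\emph{Solving the task.}
Use the same two attachment rules once more, starting with the top $C$. This time ignore the levels, and stop only at $E$. All tops belong to $T(C)$, so their exit units are solved. Lemma~\ref{lem:compose} gives a sufficient family in which only $E$ is open. The hole is always last. So, by Lemma~\ref{lem:blank}, a member of least blank code among those inducing $\rho$ is a solution.

\emph{Sorted lists.}
Only components that contain an end of the changed edge leave or enter a list, and there are $O(1)$ of them. For a new member $K$, the solution in the instance belonging to $K$ has just been computed. We insert $K$ by comparing codes, and adjust each stored total by $O(1)$ sizes. For every other member, $G\langle K\rangle$ has not changed.
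\end{proof}

\section{Maintaining a Canonical Labelling}\label{sec:final}

\begin{theorem}[Main theorem, rephrased]
For every $k$, there is a \DynFO{} program that maintains a permutation $\lambda_G$ of $\{0,\dots,n-1\}$ under edge insertions and deletions, provided that $G$ stays in $\K$, such that the graph $\lambda_G(G)$ depends only on the isomorphism type of $G$.
\end{theorem}
\begin{proof}
Initially, every component of every instance has bounded size, so all tables, exit trees and solutions are definable. The only non-empty sorted list is the one for $S=\emptyset$, in which the vertex $v$ has $v$ predecessors.

After a change, the program applies the updates of Lemma~\ref{lem:conn}, Proposition~\ref{prop:planar} and Proposition~\ref{prop:tasks}, in this order. Each uses only the old data and the results of earlier steps, so together they form a first-order update.

The sorted list for $S=\emptyset$ holds a labelling of least code for each component of $G$. Let $\lambda_G(v)$ be the position of $v$ in its component plus the total size of the preceding components. This is the canonical labelling of Definition~\ref{def:canon}.
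\end{proof}

For two graphs $G$ and $G^*$ on $n$ vertices, run the program on each. They are isomorphic exactly if their canons are equal, and in that case $\lambda_{G^*}^{-1}\circ\lambda_G$ is an isomorphism. If isolated vertices can be added and removed, as in \cite{DKTVZ26}, treat unused domain elements as isolated vertices. Then also maintain the ranks of the genuine isolated vertices, compare their numbers, and match them by rank.

\section{Conclusion}

First-order updates can maintain a canon, with a consecutive numbering of the vertices, for planar graphs and for graphs of bounded treewidth. The same holds when both kinds of $3$-connected components occur in one graph. We have not tried to reduce the arity of the auxiliary relations, which grows with $k$.

We do not obtain canonization for all proper minor-closed classes, or even for bounded genus. The obstacle is Lemma~\ref{lem:assemble}, which uses that a $3$-connected part of large treewidth had the same embedding before the change. Nor does the argument handle batches of polylogarithmically many changes: Lemma~\ref{lem:compose} spends $O(\log n)$ bits for each changed vertex.

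\end{document}
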